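\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\la}{\lambda}
\newcommand{\LL}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KO}{\widetilde{KO}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Index bundle and branching]{Branching of Fredholm Maps; The Index Bundle and Non-uniqueness for Elliptic Problems}
\author{Claude}
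\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the index bundle of a family of nonlinear elliptic boundary value problems forces two small solutions to have the same data, and we find the least possible dimension of the set of parameters where this happens. For general nonlinearities the complete obstruction is the piecewise linear class of the index bundle. For semilinear systems it is the index bundle itself.
\end{abstract}

\maketitle

\section{Introduction}

Let $f(\la,\cdot)$ be a family of Fredholm maps of index zero, parametrized by a closed manifold $\LL$, with $f(\la,0)=0$. Let $L$ be its linearization at $0$. Pejsachowicz proved in \cite{Pe1} that nontrivial solutions of $f=0$ bifurcate whenever some $L_\nu$ is invertible and the index bundle $\Ind L$ has nonzero image under the $J$-homomorphism. In \cite{Pe2} he bounded from below the dimension of the set of bifurcation points. For elliptic problems his criterion is read from the principal symbol: a certain integral over a sphere of dimension $2(p-1)$ must not be divisible by the prime $p$.

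The $J$-groups are finite, so this theory retains only a finite quotient of the index. For the equation $f=0$ such a loss is unavoidable, as the converse theorem of Ize \cite{Iz} shows. What does the rest of the index bundle say about the nonlinear problem?

We answer this question by letting the right hand side vary. Call $\la_*$ a \emph{branch point} if, arbitrarily close to $(\la_*,0)$, some equation $f(\la,u)=y$ has two solutions. This is bifurcation in the presence of imperfections \cite{GS}. Equivalently, $(\la_*,0)$ is a bifurcation point from $w=0$ for the equation $f(\la,a+w)=f(\la,a)$, with parameters $(\la,a)$. Every bifurcation point of $f=0$ is a branch point. A singular point of $L$ need not be one, as $u\mapsto u^3$ shows.

We prove that branching is forced exactly when $\Ind L$ is nontrivial as a stable piecewise linear bundle. Thus every nonzero Chern character forces it, with no divisibility condition. So does every nonzero index when $\dim\LL\le7$. Beyond that dimension exotic spheres intervene, and there are problems with nonzero index and no branch point. Semilinear systems $\cL_\la u+N(\la,x,u)=h$ turn out to be more rigid than general Fredholm maps: for them every nonzero index forces non-uniqueness, in all dimensions. In both classes we find the exact lower bound for the dimension of the set of branch points. These results concern the inhomogeneous equation; they give no new criterion for $f=0$.

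The method is the following. In the absence of branch points, a finite dimensional reduction of $f$ is a smooth homeomorphism. We show that smooth homeomorphisms preserve the piecewise linear tangent bundle, and that they preserve nothing more. The semilinear case needs a different argument, which uses the fact that $N$ acts pointwise. We show that uniqueness makes the singular operators infinite codimensional in a suitable space of linearizations. A finite dimensional family can then be pushed off them, so its index vanishes.

Dimension estimates of the type in \cite{Pe2} go back to \cite{FP,Ba}; see \cite{Wa,SSW} for later work. They rest on the $J$-homomorphism or on characteristic classes with finite coefficients. For scalar equations, the relation between uniqueness and the range of $\partial_uN$ is classical \cite{Do,AP}. Characteristic classes forcing multiple points of maps between manifolds are studied in \cite{BK}. Testing a homeomorphism on transversal submanifolds is an idea of Thom \cite{Th}. Lemma \ref{smoothhomeo} is a short application of it and may be known to topologists. The argument of Lemma \ref{dich} is borrowed from real analytic geometry, compare \cite{Wi}, and the oscillating functions of subsection 4.4 are the chattering controls of control theory. Lemma \ref{flat} is a $C^\infty$ relative of the $C^1$ triangulations of \cite{OS}.

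Section 2 contains the statement of the main theorem. Section 3 treats abstract Fredholm maps. The lower bounds for elliptic problems are proved in section 4, and section 5 shows that they are attained.

\section{The main theorem}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain with smooth boundary. Let $\LL$ be a closed connected smooth manifold of dimension $d$, and let $\LL^q$ be the $q$-skeleton of a smooth triangulation. The unknown is $u\colon\bar\Omega\to\R^m$ and the problem is
\begin{equation}\label{bvp}
\left\{\begin{array}{ll}
\mathcal F(\la,x,u,\dots,D^ku)=h &\text{in }\Omega,\\
\mathcal G^i(\la,x,u,\dots,D^{k_i}u)=g_i &\text{on }\partial\Omega,\quad 1\le i\le r.
\end{array}\right.
\end{equation}
The functions $\mathcal F,\mathcal G^i$ are smooth and vanish for $u\equiv0$. Each $\mathcal G^i$ takes values in a smooth vector bundle over $\LL\times\partial\Omega$; in \cite{Pe2} these are trivial line bundles. We write $f(\la,u)$ for the left hand side of \eqref{bvp}. The first of the following hypotheses is always in force. The second singles out the semilinear problems.

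\begin{itemize}
\item[$H_1)$] For every $\la$ the linearization $L_\la=(\cL_\la,\cB_\la)$ of $f$ at $u\equiv0$ is elliptic, satisfies the Shapiro--Lopatinskij condition, and has Fredholm index zero.
\item[$H_2)$] $\mathcal F=\cL_\la u+N(\la,x,u)$, the boundary operators are linear, and $k_i<k$ for all $i$.
\end{itemize}

The index bundle $\Ind L\in\KO(\LL)$ depends only on the leading coefficients of $L$.

A point $\la_*$ is a \emph{branch point} of \eqref{bvp} if there are $\la_j\to\la_*$ and smooth functions $u_j\ne v_j$ such that
\[
f(\la_j,u_j)=f(\la_j,v_j),\qquad u_j,v_j\to0\ \text{ in } C^\infty(\bar\Omega).
\]
We denote the set of branch points by $R$. If $u_j,v_j$ are only required to tend to $0$ uniformly, we obtain a set $R_0\supset R$. Both sets are closed.

A class in $\KO$ is \emph{PL-trivial} if its classifying map becomes null-homotopic when composed with $BO\to BPL$. For $\xi\in\KO(\LL)$ put
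\begin{align*}
q_O(\xi)&=\min\{q:\ \xi|_{\LL^q}\neq0\},\\
q_{PL}(\xi)&=\min\{q:\ \xi|_{\LL^q}\text{ is not PL-trivial}\},
\end{align*}
with $\min\emptyset=\infty$. Clearly $q_O\le q_{PL}$. Below, $\dim$ is the covering dimension. In particular, a lower bound $\dim R\geq0$ says that $R$ is not empty.

\begin{theorem}\label{main}
Let \eqref{bvp} satisfy $H_1$, and let $\xi=\Ind L$.
\begin{itemize}
\item[i)] If $\xi$ is not PL-trivial, then $\dim R\ge d-q_{PL}(\xi)$.
\item[ii)] If $H_2$ holds and $\xi\ne0$, then $\dim R_0\ge d-q_O(\xi)$. If moreover $N$ is real analytic in $u$, then $\dim R\ge d-q_O(\xi)$.
\end{itemize}
These bounds are exact:
\begin{itemize}
\item[iii)] For every $\LL$ and every $\xi\in\KO(\LL)$ there is a problem with index bundle $\xi$ satisfying $H_1$ for which $\dim R=d-q_{PL}(\xi)$. There is also a linear one, satisfying $H_1$ and $H_2$, for which $R=R_0$ has dimension $d-q_O(\xi)$. When the number $q_{PL}(\xi)$, respectively $q_O(\xi)$, is infinite, the set is empty.
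\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Under $H_1$ alone, $\dim R\ge d-q$ in each of the following cases:
\begin{itemize}
\item[a)] the Chern character of $\Ind L\otimes\mathbb C$ has a nonzero component in $H^q(\LL;\Q)$;
\item[b)] $q\le7$ and $\Ind L$ is not zero on $\LL^q$.
\end{itemize}
\end{corollary}

To compare with \cite{Pe2}, assume its hypotheses: some $L_\nu$ is invertible, and the leading coefficients of $\cB_\la$, and those of $\cL_\la$ outside a compact subset of $\Omega$, do not depend on $\la$. Let $p$ be the principal symbol of $\cL$, and let $\sigma_\la=p_\la p_\nu^{-1}$, extended by the identity and restricted to a large sphere $S^{2n-1}\subset\R^{2n}$. By the Agranovich reduction and Fedosov's formula \cite[section 4]{Pe2}, condition a) holds as soon as
\[
\int_{\Sigma\times S^{2n-1}}\tr(\sigma^{-1}d\sigma)^{q+2n-1}\ne0
\]
for some closed oriented submanifold $\Sigma\subset\LL$ of even dimension $q>0$. For branching, therefore, the nonvanishing of this integral is enough. The prime $p$ and the restrictions on $\Sigma$ and $q$ disappear.

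\section{Piecewise linear bundles and branching of Fredholm maps}

We shall use the following facts about the maps of $H$-spaces $BO\to BPL\to BTop$.
\begin{itemize}
\item[(A)] $PL/O$ is $6$-connected and has finite homotopy groups \cite{HM,KM}.
\item[(B)] $Top/PL$ is a $K(\Z_2,3)$ \cite{KS}. A homeomorphism $h\colon M\to M'$ of smooth manifolds identifies their tangent microbundles. It therefore defines a map $M\to Top/PL$, that is, a class $\kappa(h)\in H^3(M;\Z_2)$. The composite of this map with $Top/PL\to BPL$ classifies $TM-h^*TM'$. The class $\kappa(h)$ is natural for open subsets, is unchanged by isotopies of open embeddings and by products with $\R^j$, and vanishes for diffeomorphisms.
\item[(C)] Let $U\subset\R^j$ be open and let $\eta\in\KO(U)$ be PL-trivial. Then $U$ has a second smooth structure $U'$, with stable tangent bundle $\eta$, such that the identity $U\to U'$ is smooth on each simplex of some rectilinear triangulation \cite{HM}.
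\end{itemize}

By a \emph{smooth homeomorphism} we mean a $C^\infty$ map which is a homeomorphism. Its inverse need not be differentiable.

\begin{lemma}\label{smoothhomeo}
If $h\colon M\to M'$ is a smooth homeomorphism of manifolds without boundary, then $TM-h^*TM'$ is PL-trivial.
\end{lemma}

\begin{proof}
By (B) it suffices to show that $\kappa(h)=0$, and we may assume $\dim M\ge7$. Every class in $H_3(M';\Z_2)$ is represented by a closed embedded $3$-manifold $S'$, which we can take transversal to $h$. Then $S=h^{-1}(S')$ is a closed smooth $3$-manifold and $h\colon S\to S'$ is a homeomorphism. We must show that $\kappa(h)$ vanishes on $S$.

Identify neighborhoods of $S$ and $S'$ with their normal bundles. On a small open disc bundle put $h_t(v)=t^{-1}h(tv)$, $0<t\le1$, where the products are taken in the fibers. As $t\to0$, the maps $h_t$ converge to the map $h_0$ of normal bundles induced by $Dh$. By transversality $h_0$ is a vector bundle isomorphism covering $h|_S$. All the $h_t$ are injective, so they form an isotopy of open embeddings.

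A homeomorphism of closed smooth $3$-manifolds can be approximated by diffeomorphisms \cite{Mu}, and hence is isotopic to one \cite{EK}. Covering such an isotopy of $h|_S$ by vector bundle isomorphisms, we deform $h_0$ into a smooth bundle isomorphism over a diffeomorphism. Thus $\kappa(h)|_S=0$.
\end{proof}

The next lemma converts vanishing statements into dimension estimates.

\begin{lemma}\label{dim}
Let $C\subset\LL$ be closed, and let $c$ be a map from $\LL$ to $BO$ or to $BPL$ which is null-homotopic on every compact polyhedron in $\LL\setminus C$. If $c|_{\LL^q}$ is essential, then $\dim C\ge d-q$.
\end{lemma}

\begin{proof}
Suppose $\dim C<d-q$. By duality, $H_i(\LL,\LL\setminus C)$ is the \v Cech cohomology of $C$ in degree $d-i$ with twisted integer coefficients, so it vanishes for $i\le q$. Hence there are compact polyhedra $P_0\subset\dots\subset P_{2q}\subset\LL\setminus C$ such that each map $H_i(\LL,P_a)\to H_i(\LL,P_{a+1})$ is zero for $i\le q$. By the universal coefficient theorem, $H^i(\LL,P_{a+2};A)\to H^i(\LL,P_a;A)$ is zero for $i\le q$ and every abelian group $A$.

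Subdivide $\LL$ so that the $P_a$ are subcomplexes. The target of $c$ is a connected $H$-space, so obstruction theory has untwisted coefficients. Start from a null-homotopy of $c$ on $P_{2q}\cup\LL^0$. Given one on $P_{a+2}\cup\LL^{i-1}$, its obstruction class in $H^i(\LL,P_{a+2};\pi_i)$ dies in $H^i(\LL,P_a;\pi_i)$. So $c$ is null-homotopic on $P_a\cup\LL^i$. After $q$ steps we find that $c|_{\LL^q}$ is null-homotopic.
\end{proof}

Now let $X,Y$ be Hilbert spaces, $O\subset X$ a neighborhood of $0$, and $f\colon\LL\times O\to Y$ a smooth map with $f(\la,0)=0$. We allow $Y$ to be a smooth Hilbert bundle over $\LL$, without changing the notation. Suppose that each $L_\la=D_uf(\la,0)$ is Fredholm of index zero. Choose a smooth family of linear maps $J_\la\colon\R^l\to Y$ with $\operatorname{Im}L_\la+\operatorname{Im}J_\la=Y$. The spaces
\[
E_\la=\{(u,y)\in X\times\R^l:\ L_\la u=J_\la y\}
\]
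form an $l$-plane bundle, and $\Ind L=[E]-l$. This class is unchanged by compact perturbations of $L$, and it vanishes if all the $L_\la$ are invertible.

Let $R(f)$ be the set of those $\la_*$ for which every neighborhood of $(\la_*,0)$ contains points $(\la,u)\ne(\la,v)$ with $f(\la,u)=f(\la,v)$.

\begin{theorem}\label{abstract}
$\Ind L$ is PL-trivial on every compact polyhedron in $\LL\setminus R(f)$. Consequently, if $\Ind L$ is not PL-trivial, then $\dim R(f)\ge d-q_{PL}(\Ind L)$.
\end{theorem}

\begin{proof}
Near $\LL=\LL\times\{(0,0)\}$ the set
\begin{equation}\label{red}
M=\{(\la,u,y):\ f(\la,u)=J_\la y\}
\end{equation}
is a smooth manifold of dimension $d+l$, and $TM|_\LL=T\LL\oplus E$. Define $g\colon M\to\LL\times\R^l$ by $g(\la,u,y)=(\la,y)$. Two points with the same image give two solutions of one equation $f(\la,u)=J_\la y$.

Let $P\subset\LL\setminus R(f)$ be a compact polyhedron. Then $g$ is injective on a neighborhood of $P$ in $M$. By invariance of domain it is a smooth homeomorphism of this neighborhood onto an open set. By Lemma \ref{smoothhomeo}, the class $TM-g^*T(\LL\times\R^l)$ is PL-trivial there, and its restriction to $P$ is $[E]-l$. The last assertion follows from Lemma \ref{dim}.
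\end{proof}

\section{Proof of the main theorem}

\subsection{General nonlinearities}
For large $s$, the left hand side of \eqref{bvp} is a smooth map from $\LL\times H^{k+s}(\Omega;\R^m)$ to the Sobolev space of data, and Theorem \ref{abstract} applies. Choose $J_\la$ with values in smooth data. By elliptic regularity \cite{ADN}, the points of the manifold \eqref{red} which are close to $\LL$ are smooth functions. For $s'>s$, the manifold built with $s'$ is included in the one built with $s$, and the inclusion is a local diffeomorphism along $\LL$. So a sequence in $M$ which converges to a point of $\LL$ converges in $C^\infty$.

It follows that $g$ is injective near every compact subset of $\LL\setminus R$. The proof of Theorem \ref{abstract} now gives assertion i).

Corollary \ref{cor} follows from i) and (A). Indeed, $[\LL^q,PL/O]$ is finite, so a PL-trivial class on $\LL^q$ has finite order and zero Chern character. If $q\le7$, a map $\LL^q\to PL/O$ factors through a wedge of $7$-spheres. Since $\pi_7(BO)=0$, a PL-trivial class on $\LL^q$ is then zero.

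\subsection{Two lemmas on linear operators}
Let $T\colon X\to Y$ be a Fredholm operator of index zero between Banach spaces. Let $Q=\sum_{i=1}^l e_i(\cdot)\,y_i$ be a finite rank operator, with the $y_i$ independent, such that $T+Q$ is invertible. Let $\cV$ be a separable Banach space of operators $X\to Y$, continuously included in $\mathcal L(X,Y)$, and let $D\subset\cV$ be countable and dense. On the open subset of $\cV$ where the inverse exists, put
\[
G(V)=(T+Q+V)^{-1},\qquad S(V)=\bigl(\delta_{ij}-e_i(G(V)y_j)\bigr)_{i,j}.
\]
The map $\gamma\mapsto G(V)\sum\gamma_jy_j$ is an isomorphism from $\ker S(V)$ onto $\ker(T+V)$.

Let $\cO$ be the unital $\Q$-algebra generated by the analytic functions
\begin{equation}\label{word}
V\longmapsto e_i\bigl(G(V)B_1G(V)\cdots B_aG(V)y_j\bigr),\qquad a\ge0,\quad B_1,\dots,B_a\in D.
\end{equation}
It is countable and contains the minors of $S$. It is stable under the directional derivatives $\partial_B$, $B\in D$, because $\partial_BG=-GBG$. For a point $V_0$ define
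\[
I(V_0)=\{\varphi\in\cO:\varphi(V_0)=0\},\qquad
\rho(V_0)=\dim\operatorname{span}\{d\varphi(V_0):\varphi\in I(V_0)\}.
\]

\begin{lemma}\label{dich}
Suppose that $T+V_0$ is singular and $\rho=\rho(V_0)<\infty$. Then there is a map $\varphi=(\varphi_1,\dots,\varphi_\rho)$, with $\varphi_j\in I(V_0)$ and $d\varphi(V_0)$ surjective, and there is a map $w(V)=G(V)\sum\gamma_j(V)y_j$, with $\gamma_j$ analytic near $V_0$, with the following property. If $V$ is close to $V_0$ and $\varphi(V)=0$, then $w(V)$ is a nonzero element of $\ker(T+V)$.
\end{lemma}

\begin{proof}
Choose $\varphi_1,\dots,\varphi_\rho\in I(V_0)$ and $B_1,\dots,B_\rho\in D$ with $\det(\partial_{B_i}\varphi_j)(V_0)\ne0$. Near $V_0$ the set $Z=\{\varphi=0\}$ is an analytic submanifold.

For $B\in D$ and $\psi\in\cO$, let $\delta_B\psi\in\cO$ be the Jacobian determinant of $(\varphi_1,\dots,\varphi_\rho,\psi)$ in the directions $(B_1,\dots,B_\rho,B)$. Each $\delta_B$ is a vector field tangent to $Z$, and the vectors $\delta_B(V_0)$ span a dense subspace of $T_{V_0}Z$. If $\psi\in I(V_0)$, then $d\psi(V_0)$ is a combination of the $d\varphi_j(V_0)$, so $\delta_B\psi\in I(V_0)$. Hence all iterated derivatives of $\psi$ along the fields $\delta_B$ vanish at $V_0$. The Taylor series of $\psi|_Z$ is therefore zero, and $\psi$ vanishes on $Z$ near $V_0$.

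Applying this to the minors of $S$, we see that $S$ has constant rank on $Z$ near $V_0$. Cramer's rule gives an analytic vector $\gamma(V)\ne0$, defined near $V_0$, with $S(V)\gamma(V)=0$ on $Z$.
\end{proof}

Call a subset of a separable Banach space \emph{negligible} if, for every $c$, it is contained in a countable union of smooth submanifolds of codimension $c$.

\begin{lemma}\label{select}
Let $P$ be a compact polyhedron and $\mathfrak B$ an open ball in a separable Banach space $W$. Let $T_\la$, $\la\in P$, be a continuous family of Fredholm operators of index zero, and let $V(\la,t)$, $(\la,t)\in P\times\mathfrak B$, be a continuous family of compact operators. Suppose that, for each $\la$, the set of $t$ for which $T_\la+V(\la,t)$ is singular is negligible. Then $\Ind T=0$.
\end{lemma}

\begin{proof}
Let $\mathfrak G\subset P\times\mathfrak B$ be the open set where $T_\la+V(\la,t)$ is invertible. Its fibers $\mathfrak G_\la$ are weakly contractible. Indeed, let $\alpha\colon D^i\to\mathfrak B$ be smooth, with $\alpha(\partial D^i)\subset\mathfrak G_\la$. If $Z$ is a submanifold of codimension $i+1$, then $(x,t)\mapsto t-\alpha(x)$ is a Fredholm map $D^i\times Z\to W$ of index $-1$, and its image is meager \cite{Sm}. So an arbitrarily small translate of $\alpha$ lies in $\mathfrak G_\la$.

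The projection $\mathfrak G\to P$ is a microfibration, since $\mathfrak G$ is open. A microfibration with weakly contractible fibers is a Serre fibration \cite[Lemma 2.2]{We}, so there is a section $t(\la)$. Thus $T$ has an invertible compact perturbation.
\end{proof}

From now on we assume $H_2$. Note that $\partial_uN(\la,x,0)=0$. For fixed $\la$, consider the matrix potentials
\[
V_u(x)=\partial_uN(\la,x,u(x)),\qquad V_{u,w}=\int_0^1V_{u+\tau w}\,d\tau .
\]
We regard them as operators into the interior component of the data. Then
\begin{equation}\label{secant}
f(\la,u+w)-f(\la,u)=(L_\la+V_{u,w})\,w .
\end{equation}
We apply Lemma \ref{dich} to $T=L_\la$. The $y_i$ will be smooth data and the $e_i$ will be $L^2$ products with smooth functions. By compactness of $\LL$ there is a $\delta>0$ such that, for each $\la$, one such $Q$ makes $L_\la+Q+V$ invertible for all potentials with $\|V\|_\infty\le\delta$, in the spaces used below. All functions $u$ will be so small that $\|V_u\|_\infty<\delta$.

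By Lemma \ref{dim}, assertion ii) will be proved if we show that $\Ind L$ vanishes on each compact polyhedron $P$ disjoint from $R$, in the analytic case, and from $R_0$, in the smooth case.

\subsection{Analytic nonlinearities}
Let $P\cap R=\emptyset$. By compactness there are an even integer $K>n/2$ and an $\eps>0$ such that, for all $\la\in P$,
\begin{equation}\label{inj}
f(\la,\cdot)\ \text{is injective on the smooth functions with }\|u\|_{H^K}<\eps .
\end{equation}
Fix $\la\in P$. Take $X=H^k(\Omega;\R^m)$, so that the interior data are in $L^2$. Let $\cV\subset C^0(\bar\Omega;\R^{m\times m})$ be the closed span of the $V_u$, with $u$ smooth and uniformly small, and let $D$ consist of smooth potentials. The potentials $V_{u,w}$ with $u,w$ continuous and small belong to $\cV$.

We shall linearize at functions which are slightly less regular than the solutions of the linearized equation. Let $\mathbf e_0,\dots,\mathbf e_{m-1}$ be a basis of $\R^m$ and put
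\[
z(x)=\eps'\sum_{j\ge1}2^{-j(K+1/2)}\cos(2^jx_1)\,\mathbf e_{j\bmod m}\ \in C^{K,1/2}.
\]
If a lacunary series $\sum c_j\cos(2^jt)$ is differentiable at one point, then $2^jc_j\to0$ \cite[V.1.2]{Ka}. Hence, for each $a\in\R^m\setminus\{0\}$, the function $a\cdot\partial_1^Kz$ is nowhere differentiable in $x_1$. Let $W=C^{K+1}(\bar\Omega;\R^m)$. Choose $\eps'>0$ and a ball $\mathfrak B\subset W$, independent of $\la$, so that $z+\mathfrak B$ lies in the ball of \eqref{inj}.

\begin{lemma}\label{rough}
Let $u\in z+\mathfrak B$, and let $H(x,\zeta)$ be a function of class $C^{K+1}$ with $H(x,u(x))=0$ on $\Omega$. Then $\partial_\zeta H(x,u(x))=0$ on $\Omega$.
\end{lemma}

\begin{proof}
The function $a(x)=\partial_\zeta H(x,u(x))$ is $C^1$. Differentiating $H(x,u(x))=0$ in $x_1$ a total of $K$ times, we find that $a\cdot\partial_1^Ku$ is $C^1$. Hence so is $a\cdot\partial_1^Kz$. The product $(a-a(x_0))\cdot\partial_1^Kz$ is differentiable at $x_0$, because the first factor is differentiable and vanishes there, and the second is continuous. So $a(x_0)\cdot\partial_1^Kz$ is differentiable at $x_0$, and $a(x_0)=0$.
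\end{proof}

\begin{lemma}\label{dense}
Let $u\in z+\mathfrak B$, and let $\psi$ be a real linear combination of elements of $\cO$. If $\frac{d}{dt}\psi(V_{u+tv})|_{t=0}=0$ for all $v\in C_0^\infty(\Omega;\R^m)$, then $d\psi(V_u)=0$ on $\cV$.
\end{lemma}

\begin{proof}
Differentiating \eqref{word}, we see that $d\psi(V_u)B$ is a finite sum of integrals $\int_\Omega\langle w^*,Bw\rangle\,dx$. Here $w$ has the form $GB_1G\cdots B_aGy_j$, and $w^*\in L^2$ is the interior component of a similar expression in the adjoint operators.

These functions are obtained by solving, several times in succession, an equation for $\cL_\la+V_u$ or for its formal adjoint. The right hand side is a smooth function plus a smooth matrix times the previous solution. Since $V_u\in C^{K,1/2}$ and $k\ge1$, interior regularity gives $w,w^*\in C^{K+1}(\Omega)$. Therefore
\[
d\psi(V_u)B=\int_\Omega\langle\Phi,B\rangle\,dx,\qquad
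\Phi\in L^1(\Omega;\R^{m\times m})\cap C^{K+1}(\Omega;\R^{m\times m}).
\]

Put $H(x,\zeta)=\langle\Phi(x),\partial_uN(\la,x,\zeta)\rangle$. The hypothesis says that $\partial_\zeta H(x,u(x))=0$. All the functions $\partial_\zeta^\alpha H$ are $C^{K+1}$. By Lemma \ref{rough} and induction, $\partial^\alpha_\zeta H(x,u(x))=0$ for every $|\alpha|\ge1$. By analyticity $H(x,\cdot)$ is constant, and $H(x,0)=0$. Thus $d\psi(V_u)$ vanishes on every $V_{u'}$, and hence on $\cV$.
\end{proof}

\begin{proposition}\label{osgood}
Under \eqref{inj}, the set of $v\in\mathfrak B$ for which $L_\la+V_{z+v}$ is singular is negligible.
\end{proposition}

\begin{proof}
Let $u\in z+\mathfrak B$, with $L_\la+V_u$ singular. We claim that $\rho(V_u)=\infty$.

Otherwise take $\varphi$ and $w(\cdot)$ from Lemma \ref{dich}. By Lemma \ref{dense} there are $v_1,\dots,v_\rho\in C_0^\infty$ such that $t\mapsto\varphi(V_{u+\sum t_iv_i})$ has invertible derivative at $t=0$. Consider the equations
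\[
\varphi(V)=0,\qquad w=w(V),\qquad\text{where } V=V_{a+\sum t_iv_i,\;sw},
\]
with unknowns $(t,w)\in\R^\rho\times H^K$ and parameters $(a,s)\in H^K\times\R$. They are smooth, because $H^K$ is an algebra and $V\mapsto G(V)y_j$ is smooth from $H^K$ to $H^{K+k}$. For $(a,s)=(u,0)$ they have the solution $(0,w(V_u))$. When $s=0$ the potential $V$ does not depend on $w$, so the derivative in $(t,w)$ is triangular and invertible. Hence there are solutions for all nearby parameters.

Choose $a$ smooth and $s\ne0$, and put $u'=a+\sum t_iv_i$. By Lemma \ref{dich}, $w\ne0$ and $(L_\la+V)w=0$. By \eqref{secant}, $f(\la,u'+sw)=f(\la,u')$. The function $u'$ is smooth, and so is $u'+sw$, by elliptic regularity. Both are close to $u$ in $H^K$. This contradicts \eqref{inj} and proves the claim.

Thus, for each $c$, there are $\varphi_1,\dots,\varphi_c\in I(V_u)$ with independent differentials at $V_u$. By Lemma \ref{dense}, the functions $v\mapsto\varphi_j(V_{z+v})$ have independent differentials at $u-z$. The regular part of their common zero set is a submanifold of codimension $c$ containing $u-z$. Since $\cO$ is countable, only countably many such submanifolds occur.
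\end{proof}

Lemma \ref{select} now gives $\Ind L|_P=0$.

\subsection{Smooth nonlinearities}
Let $P\cap R_0=\emptyset$. There is an $\eps>0$ such that, for $\la\in P$, the map $f(\la,\cdot)$ is injective on the smooth functions with $\|u\|_\infty<\eps$. Choose a sequence of smooth functions $u_1,u_2,\dots$ which is dense in the open $\eps$-ball of $C^0$. Let $\mathfrak B$ be the open unit ball of the sequence space $c_0$, and put
\[
\theta_j(t)=2^{-j-1}(1+t_j),\qquad V(\la,t)=\sum_j\theta_j(t)V_{u_j},\qquad t\in\mathfrak B.
\]
Note that $\theta_j>0$ and $\sum\theta_j<1$.

Fix $\la\in P$. This time we take $X=H^{k-1/4}$, with interior data in $H^{-1/4}$. Since $k_i<k$, the operator $L_\la$ is Fredholm in these spaces, with the same kernel and cokernel \cite{Gr}. Let $\cV$ be the closed span of the $V_{u_j}$ in the operator norm. It contains $V_u$ for all continuous $u$ with $\|u\|_\infty<\eps$. The inclusions $X\subset L^2\subset H^{-1/4}$ are compact. So, for potentials bounded in $L^\infty$, weak$^*$ convergence implies convergence in the operator norm.

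The map $t\mapsto V(\la,t)$ is affine, and its linear part has dense range in $\cV$. This takes the place of Lemma \ref{dense}. As in Proposition \ref{osgood}, the hypothesis of Lemma \ref{select} will hold once we show that $\rho(V_0)=\infty$ whenever $V_0=V(\la,t_0)$ and $L_\la+V_0$ is singular.

Suppose not, and take $\varphi$ and $w(\cdot)$ from Lemma \ref{dich}. There is a small $\rho$-dimensional disc $\Delta\subset\mathfrak B$ through $t_0$ which $t\mapsto\varphi(V(\la,t))$ maps homeomorphically onto a closed ball centered at $0\in\R^\rho$. We identify $\Delta$ with this ball, so that $\varphi(V(\la,t))=t$.

For $t\in\Delta$ put
\[
U_t(x)=\sum_{j\le j_0}\beta_j(t,\omega x_1)\,u_j(x).
\]
Here the $\beta_j(t,\cdot)$ are smooth $1$-periodic functions with values in $[0,1]$ and disjoint supports, depending continuously on $t$. In each period, $\beta_j$ is the characteristic function of an interval of length $\theta_j(t)$, except on transition intervals of small total length. Then $\|U_t\|_\infty\le\max_{j\le j_0}\|u_j\|_\infty<\eps$.

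As $\omega\to\infty$, the potentials $V_{U_t}$ converge weak$^*$ to their average over a period, uniformly in $t$. This average is as close as we wish to $V(\la,t)$ in $L^\infty$, if $j_0$ is large and the transitions are short. So we can make $V_{U_t}$ uniformly close to $V(\la,t)$ in $\cV$.

Fix $p>n$. By the $L^p$ estimates, $w(V)$ stays bounded in $W^{k,p}$ when $V$ is near $V_0$ in $\cV$ and $\|V\|_\infty\le\delta$. On this set, therefore, $w(\cdot)$ is a continuous and compact map into a closed ball $A\subset C^0$. For small $s\ne0$ the formula
\[
(t,w)\longmapsto\bigl(t-\varphi(V),\,w(V)\bigr),\qquad V=V_{U_t,\,sw},
\]
defines a continuous compact map of $\Delta\times A$ into itself. By Schauder's theorem it has a fixed point. There $\varphi(V)=0$ and $w=w(V)$, so $w$ is a nonzero element of $\ker(L_\la+V)$. By \eqref{secant} and elliptic regularity, $U_t$ and $U_t+sw$ are distinct smooth functions in the $\eps$-ball with the same image. This contradiction completes the proof of ii). \qed

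\section{Other results}

We now prove assertion iii). The main step is a converse to Lemma \ref{smoothhomeo}, which rests on the following construction.

\begin{lemma}\label{flat}
Let $\mathcal K$ be a rectilinear triangulation of a flat torus. There is a homeomorphism $\chi$ of the torus, mapping each simplex onto itself, with the following property. If a map $g$ from a subcomplex $\mathcal K_0$ to a smooth manifold is smooth on each closed simplex, then $g\circ\chi$ is smooth in the interior of $\mathcal K_0$.
\end{lemma}

\begin{proof}
Let $t_v$ be the barycentric coordinate of the vertex $v$. On the open star $\{t_v>0\}$ choose a regularized distance $\delta_v$ to its complement \cite[VI.2]{St}. It is smooth, comparable to $t_v$, and satisfies $D^a\delta_v=O(t_v^{1-a})$. Let $\mu$ be a smooth probability density supported in the unit ball. For small $\eta>0$ put
\[
s_v(x)=\int t_v(x+\eta\,\delta_v(x)y)\,\mu(y)\,dy .
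\]
On the open star, $s_v$ is smooth, $s_v=(1+O(\eta))t_v$, and its derivatives are bounded by powers of $1/t_v$. Hence $e^{-1/s_v}$, extended by zero, is smooth. Let $\chi(x)$ be the point whose barycentric coordinates are proportional to the numbers $e^{-1/s_v(x)}$. The map $\chi$ is continuous and sends each open simplex into itself.

We claim that it is an immersion on each open simplex $\sigma$. Let $x\in\sigma$, let $X$ be tangent to $\sigma$, and put $X_v=dt_v(X)$, so that $\sum_{v\in\sigma}X_v=0$. The constants below do not depend on $\eta$. For a vertex $v$ of $\sigma$ let $A_v$ be the set of vertices $w$ of $\sigma$ with $t_w(x)\le C\eta\,t_v(x)$. If $C$ is large, every simplex meeting the ball of radius $\eta\delta_v(x)$ about $x$ contains the face of $\sigma$ spanned by the remaining vertices. Along this face, $dt_v$ is the same in all these simplices. Therefore
\[
ds_v(X)=X_v+O\Bigl(\eta|X|+\sum_{w\in A_v}|X_w|\Bigr).
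\]
If $d\chi(X)=0$, then $ds_v(X)=c\,s_v^2$, with $c$ independent of $v\in\sigma$. Induction in order of increasing $t_v(x)$ gives $X_v=O(\eta|X|+|c|t_v^2)$. Substituting back, we get
\[
X_v=c\,s_v^2+O(\eta|X|+\eta|c|).
\]
Sum over $v$. Since $\sum s_v^2$ is bounded away from zero, $c=O(\eta|X|)$, and then $X=O(\eta|X|)$. So $X=0$ if $\eta$ is small.

Thus $\chi$ is a proper local diffeomorphism of each open simplex, hence a diffeomorphism of it. It follows that $\chi$ is a homeomorphism.

Finally, we may assume that $g$ has values in a Euclidean space. Let $x_0$ be an interior point of $\mathcal K_0$, lying in the open simplex $\tau$. For $\sigma\supset\tau$, let $\pi_\sigma$ be the map which discards the barycentric coordinates outside $\sigma$ and normalizes the others. Near $x_0$, the map $\pi_\sigma\circ\chi$ is smooth with values in the closed simplex $\sigma$. By inclusion and exclusion,
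\[
g\circ\chi=\sum_{\tau\subset\sigma\subset\sigma'}(-1)^{\dim\sigma'-\dim\sigma}\,g\circ\pi_\sigma\circ\chi
\]
near $x_0$, the sum being over the pairs $\sigma,\sigma'$. The right hand side is smooth.
\end{proof}

For $1\le q\le d+1$, let $Z_q$ be the $(d-q)$-skeleton of the dual cell decomposition of $\LL$, with $Z_{d+1}=\emptyset$. Its complement deforms onto $\LL^{q-1}$.

\begin{proposition}\label{real}
Let $\xi\in\KO(\LL)$ be PL-trivial on $\LL^{q-1}$. Then there are vector bundles $E,F$ with $[E]-[F]=\xi$ and a smooth fiber preserving map $b\colon E\to F$ with $b_\la(0)=0$, which is injective on a neighborhood of the zero section over $\LL\setminus Z_q$. If $\xi$ is zero on $\LL^{q-1}$, then $b$ can be chosen linear.
\end{proposition}

\begin{proof}
Embed $\LL^{q-1}$ in $\R^j$, with an open regular neighborhood $U$. By (C), $U$ has a smooth structure $U'$ with stable tangent bundle $-\xi$. Take a finite subcomplex of the triangulation in (C) whose interior $U_0$ contains $\LL^{q-1}$. After subdivision it is a subcomplex of a flat torus. Lemma \ref{flat} gives a smooth homeomorphism $h$ of $U_0$ onto an open subset of $U'$, homotopic to the inclusion.

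Let $\pi\colon\LL\setminus Z_q\to U_0$ be a smooth map homotopic to the retraction onto $\LL^{q-1}$. Using a metric on $U'$, put
\[
b_\la(y)=\exp_{h(\pi\la)}^{-1}h(\pi\la+y),\qquad y\in\R^j\text{ small}.
\]
This is a smooth injective map from a neighborhood of the zero section of the trivial bundle to $F'=(h\pi)^*TU'$. Moreover $j-[F']=\xi$ on $\LL\setminus Z_q$. After adding the identity of a trivial bundle, we may assume that $F'$ is the restriction of a bundle $F$ on $\LL$, with $[E]-[F]=\xi$ and $E$ trivial.

Cut off $b$ away from the zero section. Then multiply it by a smooth function of $\la$ which vanishes exactly on $Z_q$, and so rapidly that the product extends smoothly by zero. This gives the required map. If $\xi$ is zero on $\LL^{q-1}$, start instead from a bundle isomorphism over $\LL\setminus Z_q$ and omit the cut-off.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} iii)]
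Take $E,F,b$ from Proposition \ref{real}. Embed $E$ and $F$ in $\LL\times\R^m$, with orthogonal projections $P_E,P_F$. For $u\colon[0,1]\to\R^m$ consider the problem
\begin{equation}\label{ode}
\left\{\begin{array}{l}
\bigl(u'+(1-x)\,b_\la(P_Eu)\bigr)'=h,\\[2pt]
(1-P_E)u(0)=g_0,\quad P_Fu'(0)=g_1,\quad u'(1)=g_2 .
\end{array}\right.
\end{equation}
There are $m$ boundary conditions at each end, and $H_1$ holds. For $b=0$ the kernel is $E_\la$ and the cokernel is $F_\la$. Since $b$ contributes only terms of lower order, the index bundle is $\xi$.

Integrating the equation over $[0,1]$ and applying $P_F$, we get
\[
b_\la(P_Eu(0))=P_F\Bigl(g_2-\int_0^1h\Bigr)-g_1 .
\]
If $\la\notin Z_q$ and $u$ is small, this identity and $g_0$ determine $u(0)$. The equation $u'+(1-x)b_\la(P_Eu)=g_2-\int_x^1h$ then determines $u$. Hence $R\subset R_0\subset Z_q$.

Take $q=\min(q_{PL}(\xi),d+1)$. Together with i), this gives the first assertion. For the second, take $q=\min(q_O(\xi),d+1)$ and $b$ linear. Then \eqref{ode} is linear and satisfies $H_2$, the sets $R$ and $R_0$ both coincide with the set of singular points, and ii) gives equality.
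\end{proof}

\begin{example}
The two bounds of Theorem \ref{main} are different. The group $\pi_8(BPL)$ is $\Z\oplus\Z_4$, and it contains $\pi_8(BO)=\Z$ with quotient the group $\Z_{28}$ of homotopy $7$-spheres \cite{KM,Wl,Br}. So the generator of $\pi_8(BO)$ becomes divisible by $7$ in $\pi_8(BPL)$. Its pullback to the Moore space $S^7\cup_7e^8$ is therefore PL-trivial, although it generates $\KO(S^7\cup_7e^8)=\Z_7$.

Let $\LL$ be the double of a regular neighborhood of this space in a Euclidean space. Pulling back by a retraction, we obtain a class $\xi$ with $q_O(\xi)=8$ and $q_{PL}(\xi)=\infty$. Problem \eqref{ode} then has index bundle $\xi\ne0$ and no branch point. In contrast, every problem with this index bundle which satisfies $H_2$ has $\dim R_0\ge d-8$. Thus ii) fails if $N$ is allowed to depend on the derivatives of $u$.
\end{example}

\begin{remark}
The examples \eqref{ode} are ordinary differential systems. We do not know whether, for $n\ge2$, assertion ii) extends to nonlinearities involving derivatives. Nor do we know whether $R_0$ can be replaced by $R$ when $N$ is only smooth.
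\end{remark}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}, Comm. Pure Appl. Math. 17 (1964), 35--92.

\bibitem{AP} A. Ambrosetti, G. Prodi, \emph{On the inversion of some differentiable mappings with singularities between Banach spaces}, Ann. Mat. Pura Appl. 93 (1972), 231--246.

\bibitem{Ba} T. Bartsch, \emph{The global structure of the zero set of a family of semilinear Fredholm maps}, Nonlinear Anal. 17 (1991), 313--331.

\bibitem{BK} P. V. M. Blagojevi\'c, R. Karasev, \emph{Local multiplicity of continuous maps between manifolds}, arXiv:1603.06723.

\bibitem{Br} G. Brumfiel, \emph{On the homotopy groups of $BPL$ and $PL/O$}, Ann. of Math. 88 (1968), 291--311.

\bibitem{Do} C. L. Dolph, \emph{Nonlinear integral equations of the Hammerstein type}, Trans. Amer. Math. Soc. 66 (1949), 289--307.

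\bibitem{EK} R. D. Edwards, R. C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971), 63--88.

\bibitem{FP} P. M. Fitzpatrick, J. Pejsachowicz, \emph{Nonorientability of the index bundle and several-parameter bifurcation}, J. Funct. Anal. 98 (1991), 42--58.

\bibitem{GS} M. Golubitsky, D. Schaeffer, \emph{A theory for imperfect bifurcation via singularity theory}, Comm. Pure Appl. Math. 32 (1979), 21--98.

\bibitem{Gr} G. Grubb, \emph{Pseudo-differential boundary problems in $L_p$ spaces}, Comm. Partial Differential Equations 15 (1990), 289--340.

\bibitem{HM} M. W. Hirsch, B. Mazur, \emph{Smoothings of piecewise linear manifolds}, Ann. of Math. Studies 80, Princeton, 1974.

\bibitem{Iz} J. Ize, \emph{Necessary and sufficient conditions for multiparameter bifurcation}, Rocky Mountain J. Math. 18 (1988), 305--337.

\bibitem{Ka} Y. Katznelson, \emph{An introduction to harmonic analysis}, 3rd ed., Cambridge, 2004.

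\bibitem{KM} M. Kervaire, J. Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. 77 (1963), 504--537.

\bibitem{KS} R. C. Kirby, L. C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, Princeton, 1977.

\bibitem{Mu} J. Munkres, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. 72 (1960), 521--554.

\bibitem{OS} T. Ohmoto, M. Shiota, \emph{$C^1$-triangulations of semialgebraic sets}, J. Topol. 10 (2017), 765--775.

\bibitem{Pe1} J. Pejsachowicz, \emph{Bifurcation of Fredholm maps I. The index bundle and bifurcation}, Topol. Methods Nonlinear Anal. 38 (2011), 115--168.

\bibitem{Pe2} J. Pejsachowicz, \emph{Bifurcation of Fredholm maps II. The dimension of the set of bifurcation points}, arXiv:1005.3246.

\bibitem{SSW} R. Skiba, D. Strzelecki, N. Waterstraat, \emph{An index theorem in relative $K$-theory for first-order systems}, arXiv:2603.20523.

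\bibitem{Sm} S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. 87 (1965), 861--866.

\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton, 1970.

\bibitem{Th} R. Thom, \emph{Les classes caract\'eristiques de Pontrjagin des vari\'et\'es triangul\'ees}, Symposium Internacional de Topolog\'ia Algebraica, Mexico, 1958, 54--67.

\bibitem{Wa} N. Waterstraat, \emph{A remark on bifurcation of Fredholm maps}, arXiv:1602.02320.

\bibitem{We} M. Weiss, \emph{What does the classifying space of a category classify?}, Homology Homotopy Appl. 7 (2005), 185--195.

\bibitem{Wi} A. J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. 9 (1996), 1051--1094.

\bibitem{Wl} R. E. Williamson, \emph{Cobordism of combinatorial manifolds}, Ann. of Math. 83 (1966), 1--33.

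\end{thebibliography}

\end{document}
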